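\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\one}{\mathbf 1}
\newcommand{\er}{\mathrm e}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\leg}[2]{\bigl(\tfrac{#1}{#2}\bigr)}
\newcommand{\md}[1]{\ (\mathrm{mod}\ #1)}

\begin{document}

\title{The least distance between lattice points on a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

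\begin{abstract}
For almost all sums of three squares $n$, we show that the least distance between two integer points on the sphere of radius $\sqrt n$ has order $(\log n\log\log n)^{1/4}$. For independent random points this distance would be bounded in probability. We also find, to within a factor $(\log n)^{o(1)}$, the normal number of pairs of points whose distance is at most a given power of $\log n$.
\end{abstract}

\maketitle

\section{Introduction}

While the distribution of the integer points on a large sphere is described on the global scale by Duke's equidistribution theorem \cite{Du}, it is far less well understood at short range. Bourgain, Rudnick and Sarnak have proposed that the points behave locally like independent random points. Precise conjectures, with supporting evidence, may be found in \cite{BRS1} and \cite{BRS2}.

Put
\begin{align*}
\cE(n)&:=\{\bx\in\Z^3:|\bx|^2=n\},\\
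A(n,t)&:=|\{(\bx,\by)\in\cE(n)^2:|\bx-\by|^2=t\}|,\\
R(n,T)&:=\sum_{1\le t\le T}A(n,t),\\
N(x,T)&:=|\{n\le x:R(n,T)\ge1\}|.
\end{align*}
Let $\cS$ be the set of positive integers for which $\cE(n)$ is not empty. It has density $5/6$, and the words ``almost all'' will always refer to $\cS$. For $n\in\cS$, let $\delta(n)$ be the least distance between two distinct points of $\cE(n)$. Thus $N(x,T)$ counts the $n\le x$ with $\delta(n)^2\le T$.

For random points, the mean of $R(n,T)$ would be about $|\cE(n)|^2T/(4n)$. As $|\cE(n)|$ is usually of order $\sqrt n$, the random model suggests that normally
\begin{equation}\label{model}
R(n,T)\approx T,\qquad \delta(n)\approx1.
\end{equation}
Our purpose is to find the true normal size of $\delta(n)$, and the scale at which the first relation in \eqref{model} breaks down.

It is conjectured in \cite{BRS1} that $\delta(n)=n^{o(1)}$ for $n\not\equiv0,4,7\md8$, and a proof for almost all $n$ is outlined there. Later progress came from Linnik's problem of writing $n=x_1^2+x_2^2+x_3^2$ with $x_3$ small, which produces the close pair $(x_1,x_2,\pm x_3)$. In this way Wooley \cite{Wo} showed that $\delta(n)\le(\log n)^{1+\eps}$ for almost all $n$. Sun and Zhao \cite{SZ} have recently reached the optimal scale in Linnik's problem for almost all $n$, which is $(\log n)^{1/2+o(1)}$. By Landau's theorem on sums of two squares, such pairs cannot yield an exponent below $1/2$. In the other direction, we know of no earlier bound valid for almost all $n$ beyond the trivial $\delta(n)\ge\sqrt2$.

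We show that the correct exponent is $1/4$, and obtain the exact order of magnitude. We write $\log_2x$ for $\log\log x$.

\begin{thm}\label{main}
Uniformly for $x\ge3$ and $T\ge4$, we have
\begin{equation}\label{order}
N(x,T)\asymp x\min\Big(1,\frac{T}{\sqrt{\log x\,\log T}}\Big).
\end{equation}
Moreover, for $\eps>0$, $\lambda\ge2$ and $x\ge x_0(\eps,\lambda)$, we have
\begin{equation}\label{tail}
\big|\big\{n\in\cS:n\le x,\ \delta(n)^2>\lambda\sqrt{\log x\,\log_2x}\big\}\big|\ll_\eps x\lambda^{-1+\eps}.
\end{equation}
\end{thm}

Since $\delta(4n)=2\delta(n)$, it follows from \eqref{order} that the exponent $-1$ in \eqref{tail} cannot be lowered. Taking $T=\lambda^{-1}\sqrt{\log x\,\log_2x}$ in \eqref{order}, and letting $\lambda$ be large in both estimates, we get the following statement.

\begin{cor}\label{normal}
Let $\psi(n)\to\infty$. Then, for almost all $n$,
$$
\frac{1}{\psi(n)}\le\frac{\delta(n)}{(\log n\,\log_2n)^{1/4}}\le\psi(n).
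$$
\end{cor}

Thus the random model fails at the shortest range. By \eqref{order}, we normally have $R(n,(\log n)^\theta)=0$ when $\theta\le\frac12$. To describe what happens for larger $\theta$, put
$$
G(v):=1-\tfrac12v+\tfrac12v\log v\qquad(1\le v\le2).
$$
This function increases from $\frac12$ to $\log2$. For $\theta>\frac12$, define $v_\theta\in(1,2]$ by $G(v_\theta)=\min(\theta,\log2)$, and let
$$
\phi(\theta):=\begin{cases}\frac12v_\theta\log2&\text{if }\frac12<\theta\le\log2,\\ \theta&\text{if }\theta\ge\log2.\end{cases}
$$

\begin{thm}\label{ripley}
Let $\theta>\frac12$ be fixed. For almost all $n$, we have
$$
R\big(n,(\log n)^\theta\big)=(\log n)^{\phi(\theta)+o(1)}.
$$
\end{thm}

One checks that $\phi(\theta)<\theta$ for $\theta<\log2$. Hence \eqref{model} predicts the right exponent exactly when $\theta\ge\log2$. In particular, the formula $R(n,T)\sim|\cE(n)|^2T/(4n)$, announced in \cite{BRS1} for almost all $n$ when $T$ is a small power of $n$, fails for almost all $n$ when $T=(\log n)^\theta$ and $0<\theta<\log2$. We expect the ratio in Corollary \ref{normal} to have a limiting distribution, but we do not prove this.

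\section{Auxiliary results}

Implied constants are absolute unless we say otherwise. Siegel's theorem is used, so they are not all effective. The letter $p$ stands for a prime, $P^-(m)$ for the least prime factor of $m$, with $P^-(1)=\infty$, and $(\cdot,\cdot)_p$ for the Hilbert symbol. The functions $\omega$, $\tau$ and $\varphi$ have their usual meanings, and $e(\xi):=\er^{2\pi i\xi}$. The mean value of a periodic function $f$ on $\Z$ is denoted by $\E f$.

For $k\ge1$, let $\chi_k:=\leg{-4k}{\cdot}$, which is a non-principal real character modulo $4k$, and put
$$
\ell(k):=\Big|\sum_p\frac{\chi_k(p)}p\Big|+\sum_{p\mid k}\frac1p,\qquad g(k):=2^{-|\{p\,:\,p\|k\}|}.
$$
The first sum equals $\log L(1,\chi_k)+O(1)$, so Siegel's theorem gives
\begin{equation}\label{siegel}
\er^{\ell(k)}\ll_\eps k^\eps.
\end{equation}
For $y\ge3$ and $k\le(\log y)^C$, the Siegel--Walfisz theorem yields
\begin{equation}\label{sw}
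\sum_{p>y}\frac{\chi_k(p)}p\ll_C\frac1{(\log y)^2},
\end{equation}
and hence, for either sign,
\begin{equation}\label{half}
\bigg|\sum_{p\le y,\ \chi_k(p)=\pm1}\frac1p-\tfrac12\log_2y\bigg|\le\tfrac12\ell(k)+O_C(1).
\end{equation}

Our first lemma is classical. The criterion goes back to Mordell \cite{Mo}, and the bounds follow from formulae of Venkov and Pall \cite{Pa}.

\begin{lem}\label{pairs}
Let $1\le t<4n$ and $m:=4n-t$. Then $A(n,t)\ge1$ if and only if $t$ is even and $(-t,-m)_p=1$ for all odd $p$. In that case,
$$
2^{|\{p>2\,:\,p\|tm\}|}\le A(n,t)\le24\,(m,t)\,\tau(tm).
$$
\end{lem}

\begin{proof}
As $t=2n-2\,\bx\cdot\by$, we may assume that $t$ is even. Passing to the vectors $\bx\mp\by$, we see that there is a solution in $\Q^3$ if and only if the diagonal form $\langle t,m,tm\rangle$ is rationally equivalent to $\langle1,1,1\rangle$. This means that the quaternion algebras $(-t,-m)$ and $(-1,-1)$ are isomorphic. Both ramify at infinity, so by reciprocity this is equivalent to the stated condition.

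A rational solution spans a lattice on which $|\cdot|^2$ takes integer values, and so lies in a lattice of rank three that is maximal with this property. The maximal lattices form a single genus \cite[Theorem 91:2]{OM}. This genus contains $\Z^3$, and therefore consists of one class. Hence some isometry carries the solution into $\Z^3$.

According to the explicit formulae in \cite[\S2.2]{BRS2}, we have
$$
A(n,t)=24\,\alpha_2\prod_{p\mid tm,\ p>2}\alpha_p,
$$
where $\alpha_2\in\{0,1\}$ and the $\alpha_p$ are non-negative integers. If $p^i\|(n,t)$ and $p^j\|tm$, these formulae show that $\alpha_p\le(j+1)p^{i/2}$, and that $\alpha_p=1+\leg{-n}p$ when $j=1$. Since $(n,t)$ divides $(m,t)$, both bounds follow.
\end{proof}

\begin{lem}\label{shiu}
Let $f$ be multiplicative, with $0\le f\le1$. For $y\ge2$, $q\le\sqrt y$ and any integer $r$, we have
$$
\sum_{\substack{m\le y\\ m\equiv r\md q}}f(m)\ll\frac yq\exp\Big\{\sum_{\substack{p\le y\\ p\nmid q}}\frac{f(p)-1}p\Big\}\ll\frac y{\varphi(q)}\exp\Big\{\sum_{p\le y}\frac{f(p)-1}p\Big\}.
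$$
When $q=1$, it is enough to assume that $0\le f\le\tau$.
\end{lem}

\begin{proof}
For $(r,q)=1$ this follows from Shiu's theorem \cite{Sh}. In general, we may increase $f$ so that $f(p^j)=1$ whenever $p\mid q$. Put $d:=(r,q)$ and $m=dm'$. Then $f(m)=f(m')$, and $m'$ lies in a reduced class modulo $q/d\le\sqrt{y/d}$. Shiu's theorem now bounds the sum by $\ll y(q\log y)^{-1}\exp\{\sum_{p\le y}f(p)/p\}$, as required.
\end{proof}

\begin{lem}\label{Lmean}
For $K\ge2$, we have
$$
\sum_{k\le K}g(k)\er^{3\ell(k)}\ll\frac K{\sqrt{\log K}}.
$$
\end{lem}

\begin{proof}
We may assume that $K$ is large. By \cite[Proposition 2.2]{GS}, all but $O(K^{1/5})$ of the primitive characters $\chi$ of conductor at most $4K$ satisfy
$$
L(1,\chi)\asymp\prod_{p\le(\log4K)^{20}}\Big(1-\frac{\chi(p)}p\Big)^{-1}.
$$
A given primitive character induces $\chi_k$ for at most $\sqrt K$ values of $k\le K$. By \eqref{siegel}, the exceptional characters thus contribute $O(K^{4/5})$.

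Put $y:=\frac18\log K$. The sum of $1/p$ over $y<p\le(\log4K)^{20}$ is bounded, and so is the sum over the $p>y$ that divide $k$. For the remaining $k$, we therefore have
$$
g(k)\er^{3\ell(k)}\ll2^{-|\{p>y\,:\,p\|k\}|}\sum_\pm\prod_{2<p\le y}h_p^\pm(k),
$$
where $h_p^\pm(k):=2^{-\one_{p\|k}}\exp\{3(\one_{p\mid k}\pm\chi_k(p))/p\}$. The function $h_p^\pm$ has period $p^2$ and mean $1-1/(2p)+O(1/p^2)$. Applying Lemma \ref{shiu} in each class modulo $\prod_{2<p\le y}p^2\le\sqrt K$, we obtain the bound $\ll K\exp\{-\frac12\sum_{p\le K}1/p\}$.
\end{proof}

The next lemma is a variant of the treatment of the determinant equation by Duke, Friedlander and Iwaniec \cite{DFI2}. It rests on their estimate \cite[Theorem 2]{DFI1}
\begin{equation}\label{dfi}
\sum_{\substack{M<m\le2M,\ N<n\le2N\\ (m,n)=1}}\alpha_m\beta_n\,e\Big(\frac{a\overline m}n\Big)\ll_\eps\|\alpha\|_2\|\beta\|_2(|a|+MN)^{3/8}(M+N)^{11/48+\eps},
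\end{equation}
valid for arbitrary complex coefficients and any integer $a\ne0$.

\begin{lem}\label{bilinear}
Let $c:=10^{-3}$. Let $q$, $j$, $r$ be integers with $1\le q,|j|\le x^c$, and let $I\subset[x/2,2x]$ be an interval. Suppose that $\alpha_d$ and $\beta_d$ have modulus at most $1$, and vanish unless $d\le2\sqrt x$ and $(d,qj)=1$. Then, for large $x$,
$$
\sum_{\substack{m\in I\\ m\equiv r\md q}}\ \sum_{d\mid m}\alpha_d\sum_{d'\mid m+j}\beta_{d'}=\frac{|I|}q\sum_{(d,d')=1}\frac{\alpha_d\beta_{d'}}{dd'}+O(x^{1-c}).
$$
\end{lem}

\begin{proof}
Only coprime pairs $d,d'$ contribute to the left side. Let $F$ be the convolution of $\one_I$ with a standard smooth bump function of integral $1$ and width $U:=x^{1-2c}$. Replacing $\one_I$ by $F$ costs $O(x^{1-2c+\eps})$. By Poisson summation, the resulting sum is
$$
\sum_{(d,d')=1}\frac{\alpha_d\beta_{d'}}{qdd'}\sum_{h\in\Z}\widehat F\Big(\frac h{qdd'}\Big)\,e\Big(\frac{hr\overline{dd'}}q-\frac{hj\overline{qd}}{d'}\Big).
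$$
The frequency $h=0$ gives the main term.

For $h\ne0$, restrict $d$ and $d'$ to dyadic intervals $(D,2D]$ and $(D',2D']$ and to fixed classes modulo $q$. Since $\widehat F(\xi)\ll_Cx(1+U|\xi|)^{-C}$, the terms with $|h|>H:=qDD'x^{4c-1}$ are negligible. For the others, write
$$
\frac1{qdd'}\widehat F\Big(\frac h{qdd'}\Big)=\int_0^{3x/(qDD')}F(qdd'\xi)\,e(-h\xi)\,d\xi.
$$
By Mellin inversion, $F(y)=\int_{\mathbb R}\Phi(s)y^{is}\,ds$ with $\Phi(s)\ll\min(1,x^{2c}s^{-2})$. This separates $d$ and $d'$ at the cost of a factor $O(x^c)$. We apply \eqref{dfi} with $m=qd$, $n=d'$ and $|a|=|hj|\le qDD'$, and find that the remaining bilinear form is
$$
\ll(DD')^{1/2}(qDD')^{3/8}(q\sqrt x)^{11/48+\eps}\ll q\,x^{95/96+\eps}.
$$
We have $Hx/(qDD')=x^{4c}$, and there are $O(q^2\log^2x)$ choices of intervals and classes. So the non-zero frequencies contribute $\ll x^{95/96+8c+2\eps}\ll x^{1-c}$.
\end{proof}

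Finally, we quote the fundamental lemma of the sieve in dimension two \cite[Theorem 19.1]{Ko}.

\begin{lem}\label{fund}
Let $s\ge2$, let $\Pi$ be a product of distinct odd primes not exceeding $z$, and let $\varrho$ be multiplicative, with $\varrho(p)\in\{1,2\}$ for $p\mid\Pi$. There are numbers $\lambda_j^\pm\in[-1,1]$, supported on the divisors $j\le z^s$ of $\Pi$, such that $\sum_{j\mid m}\lambda_j^-\le\one_{(m,\Pi)=1}\le\sum_{j\mid m}\lambda_j^+$ for all $m$, and
$$
\sum_j\frac{\lambda_j^\pm\varrho(j)}j=\{1+O(s^{-s/2})\}\prod_{p\mid\Pi}\Big(1-\frac{\varrho(p)}p\Big).
$$
\end{lem}

\section{Reduction and plan of the proof}

By Lemma \ref{pairs}, the occurrence of $t$ as a squared distance imposes one quadratic condition for each prime factor of $4n-t$, and one for each prime factor of $t$. These account, respectively, for the factors $\sqrt{\log x}$ and $\sqrt{\log T}$ in \eqref{order}. The upper bounds for $N(x,T)$ and $R(n,T)$ follow quickly from this remark, and we begin with them.

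Let $f_t$ be the multiplicative function with $f_t(p)=0$ if $\chi_t(p)=-1$, and with value $1$ at all other prime powers. Suppose that $A(n,t)\ge1$ and $m:=4n-t>0$. Lemma \ref{pairs} shows that $f_t(m)=1$, and that $\leg{-m}p\ne-1$ for each odd $p\|t$. If $q$ is the product of the latter primes, then $m$ is confined to $\prod_{p\mid q}\frac12(p+1)$ classes modulo $q$. For $t\le\log x$, Lemma \ref{shiu} and \eqref{half} give
$$
|\{n\le x:A(n,t)\ge1\}|\ll\frac{x\,\er^{\ell(t)/2}}{\sqrt{\log x}}\prod_{p\mid q}\frac{p+1}{2(p-1)}\ll\frac{x\,g(t)\er^{3\ell(t)}}{\sqrt{\log x}}.
$$
Summing over $t$ by Lemma \ref{Lmean}, we obtain the upper bound in \eqref{order} for $T\le\log x$. For larger $T$ it is trivial.

Next, let $0<s\le1$ and $t\le T:=(\log2x)^\theta$. We have $f_t(dm)=f_t(m)$ for $d\mid t$. Hence Lemmas \ref{pairs} and \ref{shiu}, with \eqref{half}, yield
\begin{align*}
\sum_{x<n\le2x}A(n,t)^s&\ll\tau(t)\sum_{d\mid t}d\,\tau(d)\sum_{m\le8x/d}f_t(m)\tau(m)^s\\
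&\ll_\theta\tau(t)^3\er^{\ell(t)}x(\log x)^{2^{s-1}-1}.
\end{align*}
Choose $s$ so that $2^s=v_\theta$. Since $R(n,T)^s\le\sum_{t\le T}A(n,t)^s$, we deduce from \eqref{siegel} that
$$
\sum_{x<n\le2x}R(n,T)^s\le x(\log x)^{\theta+v_\theta/2-1+o(1)}=x(\log x)^{s\phi(\theta)+o(1)}.
$$
The upper bound in Theorem \ref{ripley} follows by Markov's inequality.

All the other assertions require us to produce close pairs. We do so at squared distances $4k$, by means of the following result. Let $\cG(x)$ be the set of $n\in(x,2x]$ with $n\not\equiv0,4,7\md8$.

\begin{prop}\label{key}
Fix $B\ge1$, $v\in[1,2]$, $\eps\in(0,\frac1{10}]$ and $J\ge2$. There are $x_0$ and $K_0$, depending on these parameters, with the following property. Let $x\ge x_0$ and $K_0\le K\le(\log x)^B$, and put
$$
\Theta:=(\log x)^{G(v)+\eps\log v}\,\frac{\sqrt{\log K}}K.
$$
Then all but $O_{B,\eps}\big(x(J^{-1}+J^\eps\Theta)\big)$ elements of $\cG(x)$ satisfy
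\begin{equation}\label{many}
R(n,4K)\ge K(\log x)^{\frac12v\log2-G(v)-\eps}.
\end{equation}
Furthermore, $R(n,4K)\ge1$ for $\gg_Bx/(1+\Theta)$ elements of $\cG(x)$.
\end{prop}

Let us check that this suffices. Put $\Lambda:=\sqrt{\log x\,\log_2x}$. When $v=1$, we have $\Theta=\sqrt{\log x\,\log K}/K$. The last assertion, applied at $x/2$ with $K=T/4$, thus gives the lower bound in \eqref{order} for $4K_0\le T\le\Lambda$. For $T>\Lambda$ the bound follows by monotonicity. For $4\le T<4K_0$ it follows from Landau's theorem, since $\delta(n)\le2$ whenever $n-1$ is a sum of two squares. For bounded $x$ it is trivial.

To prove \eqref{tail}, write $n=4^jn'$ with $4\nmid n'$, so that $\delta(n)=2^j\delta(n')$. Only $O(x/\lambda)$ integers $n\le x$ have $4^j>\lambda$ or $n\le x/\lambda$. For each remaining $j$, cover the range of $n'$ by dyadic intervals, and apply the proposition with
$$
B=v=1,\qquad J=\lambda,\qquad K=\lambda4^{-j-1}\Lambda.
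$$
Here $\Theta\ll4^j/\lambda$, and \eqref{many} implies that $\delta(n')^2\le4K$. Each $j$ therefore contributes $O_\eps(x\lambda^{\eps-1})$ exceptions. As there are $O(\log\lambda)$ values of $j$, we obtain \eqref{tail}.

For the lower bound in Theorem \ref{ripley}, take $K=\frac14(\log x)^\theta$ and $1\le v<v_\theta$. Then $G(v)<\theta$, so $\Theta\to0$ if $\eps$ is small. Since $J$ is arbitrary, \eqref{many} holds for all but $o(x)$ elements of $\cG(x)$. The same is true with $K$ replaced by $4^{-j}K$ for any fixed $j$, and $R(4^jn',4K)=R(n',4^{1-j}K)$. Thus almost all $n$ satisfy
$$
R\big(n,(\log n)^\theta\big)\ge(\log n)^{\theta+\frac12v\log2-G(v)-2\eps}.
$$
The exponent tends to $\phi(\theta)$ as $v\to v_\theta$ and $\eps\to0$.

The next four sections are devoted to Proposition \ref{key}. As in \cite{BRS1}, we compute a variance. That of $R(n,4K)$ itself is too large, because it is dominated by the rare $n-k$ with many prime factors. We therefore count each prime factor of $n-k$ below a small power of $x$ with weight $v$ instead of $2$, and retain the divisor sum $\sum\chi_k(d)$ only for the boundedly many larger ones. The idea of damping a representation function on the small primes is due to Hooley \cite{Ho}. We also restrict the number of prime factors before taking the second moment, a device familiar from the study of divisors in short intervals \cite[ch.~2]{HT}.

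\section{Construction of the weights}

Put $\eta:=c/20$, with $c$ as in Lemma \ref{bilinear}. Fix integers $u\ge2/\eta$ and $w\ge3$, and let
$$
z:=x^{1/u},\qquad W:=8\prod_{2<p\le w}p,\qquad\kappa:=u^{-\eta u/3}.
$$
From now on, $x$ and $K$ are large in terms of $B$, $v$, $\eps$, $u$ and $w$. Implied constants may depend on $B$, but not on $u$ or $w$.

Divide $(x,2x]$ into $\lceil x^\eta\rceil$ intervals of equal length $Y$, and let $I=(X,X+Y]$ be one of them. Fix a class $b$ modulo $W$ with $b\not\equiv0,4,7\md8$. We consider only the $n\in I$ in this class, and write
$$
\av f:=\frac WY\sum_{n\in I,\ n\equiv b\md W}f(n).
$$
Let $\cK$ be the set of squarefree $k\le K$ such that $k(b-k)$ has no odd prime factor up to $w$, and
$$
k\equiv3\md8\quad\text{if }b\equiv1\md4,\qquad k\equiv1\md8\quad\text{otherwise}.
$$
For $k\in\cK$, put $m:=n-k$. According as $b\equiv1\md4$, $b\equiv3\md8$ or $b\equiv2\md4$, we have $m\equiv2\md4$, $m\equiv2\md8$ or $m\equiv1\md4$. Thus $2^\nu\|m$, where $\nu\in\{0,1\}$ depends only on $b$. In each case, the usual formula for the $2$-adic symbol gives
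\begin{equation}\label{two}
(-k,-m)_2=-1.
\end{equation}

For $w<p\le z$, define
$$
\xi_{p,k}(n):=\begin{cases}
1&\text{if }p\mid k\text{ and }\leg{-n}p=1,\\
1&\text{if }p\nmid k(n-k),\\
v&\text{if }\chi_k(p)=1\text{ and }p\,\|\,n-k,\\
0&\text{otherwise},
\end{cases}
$$
and put $\xi_k:=\prod_{w<p\le z}\xi_{p,k}$. This function is periodic, with period coprime to $W$. Let $a_k(n)$ be the product of the primes in $(w,z]$ that divide $n-k$. If $\xi_k(n)\ne0$ and $a=a_k(n)$, then
\begin{equation}\label{factor}
\xi_k(n)=v^{\omega(a)},\qquad m=2^\nu aM,\qquad P^-(M)>z.
\end{equation}
Let $\cA$ be the set of squarefree $a\le x^\eta$ that are composed of primes in $(w,z]$ and satisfy
$$
|\omega(a)-\tfrac12v\log_2x|\le\eps\log_2x.
$$
Put $\xi_k^*(n):=\xi_k(n)\one_{a_k(n)\in\cA}$, and
$$
D_{k,a}(n):=\sum_{\substack{d\mid n-k,\ P^-(d)>z\\ 2^\nu ad^2\le X}}\chi_k(d),\qquad Z_k(n):=\xi_k^*(n)D_{k,a_k(n)}(n).
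$$
Since $n-k$ has at most $u$ prime factors exceeding $z$, counted with multiplicity, we have $|D_{k,a}(n)|\le2^u$. Finally, let
$$
\mu_k:=\E\xi_k,\qquad c_k:=\frac{g(k)}{\mu_k},\qquad Z:=\sum_{k\in\cK}c_kZ_k,\qquad S:=\sum_{k\in\cK}g(k).
$$
We shall show that $Z(n)$ is usually close to $S$.

Call $n\in I$ \emph{irregular} if there are $k\le K$, $a\le x^\eta$ and $d$ such that $ad\mid n-k$ and $|2^\nu ad^2-X|\le Y$, and \emph{regular} otherwise. Given $k$ and $a$, there are $O(x^{-\eta}\sqrt{x/a})$ possible $d$, all of order $\sqrt{x/a}$, and each accounts for $O(Y/ad)$ values of $n$. Hence the number of irregular $n\in I$ is
\begin{equation}\label{irreg}
\ll KYx^{-\eta}\log x\ll Yx^{-\eta/2}.
\end{equation}

\begin{lem}\label{detect}
If $n$ is regular and $Z_k(n)\ne0$, then $A(n,4k)\ge2^{\omega(a_k(n))}$.
\end{lem}

\begin{proof}
We use the notation \eqref{factor}. By the definitions of $\cK$ and $\xi_k$, we have $(-k,-m)_p=1$ for $2<p\le z$. The symbol is $-1$ at infinity and, by \eqref{two}, at $2$. The product formula therefore gives
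$$
\chi_k(M)=\prod_{p>z}(-k,-m)_p=1.
$$
Since $n$ is regular and $|m-X|\le Y$, the integer $M$ is not a square, and a divisor $d$ of $M$ satisfies $2^\nu ad^2\le X$ if and only if $d^2<M$. Pairing $d$ with $M/d$, we obtain
$$
2D_{k,a}(n)=\sum_{d\mid M}\chi_k(d).
$$
This sum is non-zero, so every prime with $\chi_k(p)=-1$ divides $M$ to an even power. Thus $(-k,-m)_p=1$ for $p>z$ also. Lemma \ref{pairs} now applies with $t=4k$, and each prime factor of $a$ divides $km$ exactly once.
\end{proof}

\section{Estimation of the local means}

We start with $S$. For fixed $W$ and $(r,W)=1$, the Selberg--Delange method \cite[ch.~II.5]{Te}, applied with each character modulo $W$, shows that the sum of $2^{-\omega(k)}$ over squarefree $k\le K$ with $k\equiv r\md W$ is asymptotic to
$$
\frac K{\varphi(W)\sqrt{\pi\log K}}\prod_{p\le w}\Big(1-\frac1p\Big)^{1/2}\prod_{p>w}\Big(1+\frac1{2p}\Big)\Big(1-\frac1p\Big)^{1/2}.
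$$
The definition of $\cK$ allows at least $\prod_{2<p\le w}(p-2)\gg\varphi(W)/\log w$ classes $r$. Hence
\begin{equation}\label{S}
S\gg\frac K{(\log w)^{3/2}\sqrt{\log K}}.
\end{equation}

By the Chinese remainder theorem,
$$
\mu_k=g(k)\prod_{w<p\le z}\Big(1-\frac1p\Big)\prod_{\substack{w<p\le z\\ \chi_k(p)=1}}\Big(1+\frac vp\Big).
$$
In particular $c_k\ll\log x$ and $\mu_k\gg(\log x)^{-B-1}$. Using \eqref{half}, we get the sharper bound
\begin{equation}\label{ck}
c_k\ll\er^{\ell(k)}(\log w)(\log x)^{1-v/2}.
\end{equation}

Next we show that
\begin{equation}\label{trunc}
\E\xi_k^*=\{1+O(\kappa)\}\mu_k.
\end{equation}
Regard $\xi_k/\mu_k$ as a probability density on the residue classes modulo $\prod_{w<p\le z}p^2$. The events $p\mid a_k(n)$ are then independent, with probability $v/(p+v)$ if $\chi_k(p)=1$, and $0$ otherwise. By \eqref{siegel} and \eqref{half}, the mean of $\omega(a_k(n))$ is $\{\frac12v+o(1)\}\log_2x$, and its variance is no larger. So the condition on $\omega(a)$ fails with probability $o(1)$ as $x\to\infty$. Now put $\sigma:=\log u/\log z$. By convexity, $p^\sigma-1\le u\log p/\log z$ for $p\le z$. Hence the probability that $a_k(n)>x^\eta$ is at most
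$$
x^{-\eta\sigma}\prod_{p\le z}\Big(1+\frac{2(p^\sigma-1)}p\Big)\le u^{-\eta u}\er^{O(u)}\ll\kappa.
$$
This proves \eqref{trunc}.

Our last estimate in this section is
\begin{equation}\label{localpair}
\sum_{\substack{k,k'\in\cK\\ k\ne k'}}c_kc_{k'}\E(\xi_k\xi_{k'})\le S^2\Big\{1+O\Big(\frac{(\log w)^3}w\Big)\Big\}.
\end{equation}
The general term equals $g(k)g(k')\prod_{w<p\le z}\rho_p$, where
$$
\rho_p:=\frac{\E(\xi_{p,k}\xi_{p,k'})}{\E\xi_{p,k}\,\E\xi_{p,k'}}.
$$
If $p\nmid k$, then $\xi_{p,k}-1$ is bounded by $1$ and supported on the class $k$ modulo $p$. If $p\mid k$, then $\xi_{p,k}$ is an indicator function with mean $(p-1)/(2p)$. It follows that $\rho_p=1+O(1/p^2)$ if $p\nmid kk'(k-k')$, that $\rho_p=2p/(p-1)\le3$ if $p\mid(k,k')$, and that $\rho_p=1+O(1/p)$ in the other cases. Thus $\rho_p\le1+\gamma_p$, where, for an absolute constant $C$,
$$
\gamma_p=\gamma_p(k,k'):=2\cdot\one_{p\mid(k,k')}+\frac Cp\one_{p\mid kk'(k-k')}+\frac C{p^2}.
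$$
Let $j$ run over the squarefree integers with $P^-(j)>w$, and put $\gamma_j:=\prod_{p\mid j}\gamma_p$. The left side of \eqref{localpair} is at most
$$
S^2+\sum_{j>1}\ \sum_{\substack{k,k'\le K\\ k\ne k'}}g(k)g(k')\gamma_j(k,k').
$$
The sum of $\gamma_j$ over all pairs of classes modulo $j$ is at most $(2+4C)^{\omega(j)}$. By Lemma \ref{shiu}, the terms with $1<j\le\sqrt K$ therefore contribute
$$
\ll\frac{K^2}{\log K}\sum_{j>1}\frac{(2+4C)^{\omega(j)}}{\varphi(j)^2}\ll\frac{K^2}{w\log K}.
$$
For $k\ne k'$, we also have
$$
\sum_{j>\sqrt K}\gamma_j\le K^{-1/4}\prod_p(1+\sqrt p\,\gamma_p)\ll K^{-1/5}(k,k')^{1/2},
$$
so the remaining terms contribute $O(K^{9/5})$. In view of \eqref{S}, this establishes \eqref{localpair}.

\section{Estimation of the correlations}

We now pass from the mean $\E$ to the average over $I$. We claim that, for distinct $k,k'\in\cK$,
\begin{align}
\av{Z_k}&=\{1+O(\kappa)\}\mu_k,\label{m1}\\
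\av{Z_kZ_{k'}}&\le\{1+O(\kappa)\}\E(\xi_k\xi_{k'})+O(x^{-\eta}),\label{m2}\\
\av{Z_k^2}&\ll4^u(\log x)^{(v/2+\eps)\log v}\mu_k.\label{m3}
\end{align}

For the moment we allow $k=k'$. Fix $a,a'\in\cA$, and let $\iota$ be the indicator function of the conditions
$$
\xi_k(n)\xi_{k'}(n)\ne0,\qquad a_k(n)=a,\qquad a_{k'}(n)=a'.
$$
At the primes dividing $kk'aa'$, these restrict $n$ to a set of classes modulo $(kk'aa')^2$. At any other prime in $(w,z]$, they say that $p\nmid(n-k)(n-k')$. We apply Lemma \ref{fund} to the latter conditions, with $s=\eta u$, so that $z^s=x^\eta$. This gives periodic functions $\iota^\pm$ with
$$
\iota^-\le\iota\le\iota^+,\qquad\E\iota^\pm=\{1+O(s^{-s/2})\}\E\iota.
$$
Each of $\iota^\pm$ is a linear combination, with coefficients in $[-1,1]$, of the indicator functions of at most $x^{6\eta}$ residue classes. The moduli of these classes are at most $x^{6\eta}/W$, and their prime factors all lie in $(w,z]$. Counting trivially in each class, we find that $\av{\iota^\pm}=\E\iota^\pm+O(x^{-2/3})$. Since $4^us^{-s/2}\ll\kappa$, it follows that
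\begin{equation}\label{sandwich}
4^u\av{\iota^+-\iota}\ll\kappa\,\E\iota+x^{-1/2},\qquad\av\iota\ll\E\iota+x^{-1/2}.
\end{equation}

Suppose that $k\ne k'$. Intersect each class occurring in $\iota^+$ with the class $b$ modulo $W$, and apply Lemma \ref{bilinear} with $m=n-k$ and $j=k-k'$. The coprimality hypothesis holds because $d$ and $d'$ have no prime factor up to $z$. As $c=20\eta$, we obtain
\begin{equation}\label{plus}
\av{\iota^+D_{k,a}D_{k',a'}}=\E\iota^+\sum_{(d,d')=1}\frac{\chi_k(d)\chi_{k'}(d')}{dd'}+O(x^{-12\eta}),
\end{equation}
where the sum is subject to $P^-(dd')>z$, $2^\nu ad^2\le X$ and $2^\nu a'd'^2\le X$.

Dropping the condition $(d,d')=1$ alters this sum by $O(z^{-1}\log^2x)$, after which it factors. In the sum over $d$, the term $d=1$ contributes $1$. For $d>1$, write $d=d_0p$, where $p$ is the largest prime factor of $d$. Given $d_0$, the prime $p$ runs over an interval to the right of $z$. By \eqref{sw}, these terms contribute
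$$
\ll\frac1{(\log z)^2}\sum_{d_0\le x}\frac1{d_0}=o(1).
$$
The sum over $d'$ is treated in the same way, so the double sum in \eqref{plus} is $1+o(1)$.

Since $|D_{k,a}D_{k',a'}|\le4^u$, we may use \eqref{sandwich} to replace $\iota^+$ by $\iota$. This gives
$$
\av{\iota D_{k,a}D_{k',a'}}=\{1+O(\kappa)\}\E\iota+O(x^{-12\eta}).
$$
Multiplying by $v^{\omega(a)+\omega(a')}\le x^{2\eta}$ and summing over $a,a'\in\cA$, we arrive at
$$
\av{Z_kZ_{k'}}=\{1+O(\kappa)\}\E(\xi_k^*\xi_{k'}^*)+O(x^{-8\eta}),
$$
which implies \eqref{m2}.

Now take $k'=k$ and $a'=a$. We repeat the argument, applying Lemma \ref{bilinear} with $j=1$ and $\beta_{d'}=\one_{d'=1}$, and obtain
$$
\av{Z_k}=\{1+O(\kappa)\}\E\xi_k^*+O(x^{-8\eta}).
$$
By \eqref{trunc} and the lower bound for $\mu_k$, this yields \eqref{m1}. Similarly, the second estimate in \eqref{sandwich} gives $\av{\xi_k^*}\ll\mu_k$. The definition of $\cA$ shows that
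$$
Z_k^2\le4^u(\log x)^{(v/2+\eps)\log v}\xi_k^*,
$$
and \eqref{m3} follows.

\section{Estimation of the variance}

By \eqref{m1}, we have
\begin{equation}\label{first}
\av Z=\{1+O(\kappa)\}S.
\end{equation}
By \eqref{m3}, \eqref{ck}, Lemma \ref{Lmean} and \eqref{S}, the diagonal terms in $\av{Z^2}$ contribute
$$
\ll4^u(\log w)(\log x)^{G(v)+\eps\log v}\sum_{k\le K}g(k)\er^{\ell(k)}\ll4^u(\log w)^4\,\Theta S^2.
$$
The other terms are handled by \eqref{m2} and \eqref{localpair}. The error $O(x^{-\eta})$ in \eqref{m2} is harmless, since $\sum_kc_k\ll(\log x)^{B+1}$. Using \eqref{first} and $\av1=1+O(W/Y)$, we conclude that
\begin{equation}\label{var}
\av{(Z-S)^2}\ll S^2\Big\{\kappa+\frac{(\log w)^3}w+4^u(\log w)^4\,\Theta\Big\}.
\end{equation}

To prove the first assertion of Proposition \ref{key}, choose
$$
w:=\lceil J\rceil^2,\qquad u:=\lceil2/\eta+\tfrac14\eps\log J\rceil.
$$
The expression in braces in \eqref{var} is then $O_\eps(J^{-1}+J^\eps\Theta)$. We apply Chebyshev's inequality, sum over $I$ and $b$, and recall \eqref{irreg}. It follows that all but $O_{B,\eps}(x(J^{-1}+J^\eps\Theta))$ elements of $\cG(x)$ are regular and satisfy $Z(n)\ge S/2$.

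Let $n$ be such an element. Whenever $Z_k(n)\ne0$, Lemma \ref{detect} gives, with $a=a_k(n)\in\cA$,
$$
A(n,4k)\ge(2/v)^{\omega(a)}\xi_k^*(n)\ge2^{-u}(\log x)^{(v/2-\eps)\log(2/v)}|Z_k(n)|.
$$
We have $c_k\le(\log x)^{1-v/2+o(1)}$ by \eqref{ck} and \eqref{siegel}, and $S\ge K(\log x)^{-o(1)}$ by \eqref{S}. Therefore
$$
R(n,4K)\ge K(\log x)^{v/2-1+(v/2-\eps)\log(2/v)-o(1)}.
$$
The exponent equals $\frac12v\log2-G(v)-\eps\log(2/v)-o(1)$. Since $\log(2/v)<1$, we obtain \eqref{many} for large $x$.

For the second assertion, take $w=3$, and fix $u$, in terms of $B$, so large that $\av Z\ge S/2$ in \eqref{first}. By \eqref{var} and the Cauchy--Schwarz inequality,
$$
\av{\one_{Z\ne0}}\ge\frac{\av Z^2}{\av{Z^2}}\gg\frac1{1+\Theta}.
$$
As $\Theta\ll\log x$, the irregular integers are negligible by \eqref{irreg}. Every regular $n$ with $Z(n)\ne0$ has $R(n,4K)\ge1$, by Lemma \ref{detect}. Summation over $I$ and $b$ completes the proof of Proposition \ref{key}, and hence of Theorems \ref{main} and \ref{ripley}.

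\end{document}
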